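\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lpl}{\lambda_1^+}
\newcommand{\lmin}{\lambda_1^-}
\newcommand{\fipl}{\varphi_1^+}
\newcommand{\fimin}{\varphi_1^-}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}{\bf\Large The threshold of solvability and the optimal range of exact multiplicity for stochastic control equations}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Dirichlet problem for a uniformly elliptic Hamilton-Jacobi-Bellman operator with a spectral parameter. On the closed interval between the two principal eigenvalues, we compute the threshold of solvability and describe the solutions at that threshold. We then characterize the values of the parameter for which uniqueness (or, between the eigenvalues, exact multiplicity two) holds and is stable under perturbations of the zero-order coefficient. The existence of the threshold is also proved for nonconvex operators.
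\end{abstract}

\section{Introduction}

This paper is about the set of solutions of
\begin{equation}\label{P}
F(D^2u,Du,u,x)+\lambda u=f\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^N$ is a bounded $C^{1,1}$ domain, $f\in L^p(\Omega)$ with $N<p<\infty$, and $F$ is the Hamilton-Jacobi-Bellman (HJB) operator
\begin{equation}\label{HJB}
F[u]=\sup_{\alpha\in{\cal A}}L^\alpha u,\qquad
L^\alpha u={\rm tr}(A^\alpha(x)D^2u)+b^\alpha(x)\cdot Du+c^\alpha(x)u .
\end{equation}
Up to a sign, \eqref{P} is the dynamic programming equation of a controlled diffusion with running cost $f$, stopped on leaving $\Omega$; see \cite{FS}. If $c^\alpha+\lambda$ takes positive values, the cost can be amplified instead of discounted, and both existence and uniqueness may fail.

We assume that $A^\alpha\in C(\overline\Omega)$ and $a_0I\le A^\alpha\le a_1I$ with $a_0>0$, that $b^\alpha,c^\alpha$ are measurable and bounded uniformly in $\alpha$, and that $F(M,0,0,x)$ is continuous. We take ${\cal A}$ countable, which is no restriction when the coefficients depend continuously on a control in a separable metric space. Differential inequalities are understood in the $L^p$-viscosity sense of \cite{CCKS}. For $W^{2,p}$ functions this means almost everywhere. Solutions of \eqref{P} belong to
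$$X=\{u\in W^{2,p}(\Omega)\,|\,u=0\mbox{ on }\partial\Omega\}.$$

By \cite{L}, \cite{QS}, the numbers
$$
\lambda_1^\pm=\sup\{\lambda\,|\,\exists\, v\in C(\overline\Omega):\ \pm v>0,\ \pm(F[v]+\lambda v)\le0\mbox{ in }\Omega\}
$$
are eigenvalues of $F$, with eigenfunctions $\fipl>0$ and $\fimin<0$, which we take of sup-norm one. Problem \eqref{P} is uniquely solvable if $\lambda<\lpl$. As in \cite{FQS}, we assume $\lpl<\lmin$, write
$$f=t\fipl+h,\qquad t\in\R,\quad h\in L^p(\Omega),$$
and denote by $S_t$ the corresponding set of solutions.

For $\lambda\in[\lpl,\lmin]$ there is a number $t^*=t^*_\lambda(h)$ such that $S_t$ is empty for $t<t^*$ and nonempty for $t>t^*$. This is due to Sirakov \cite{S1} in the open interval, and to Felmer, Quaas and Sirakov \cite{FQS} at its endpoints, where the problem is at resonance. At $\lambda=\lpl$ the latter authors show that the solutions form a single curve. At $\lambda=\lmin$ they obtain a connected set of solutions, and they identify $S_{t^*}$ under the hypothesis that it is unbounded. They ask for the value of $t^*$, for a way to tell whether $S_{t^*}$ is empty, and for the exact number of solutions.

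Armstrong \cite{A1} computed $t^*$ for $\lambda=\lpl$, through a Donsker-Varadhan formula. For $\lambda>\lpl$ and general $F$, the solutions have been counted when $\lambda-\lpl$ is below a constant coming from elliptic estimates. Under such a condition there is uniqueness for $\lambda>\lmin$ \cite[Theorem 1.6]{FQS}, and Pasinato and Sirakov \cite{PS} recently proved that there are exactly two solutions for $\lpl<\lambda<\lmin$, $t>t^*$. They point out that the optimal constant is unknown, even for semilinear equations in nondivergence form (for which see \cite{STZ}).

We answer the three questions with no smallness condition. Let $\cL$ be the set of linear operators whose coefficients are measurable and lie, for a.e.\ $x$, in the closed convex hull of $\{(A^\alpha,b^\alpha,c^\alpha)(x)\}_{\alpha\in{\cal A}}$. Let $\Psi_\lambda$ be the set of $\psi\in L^{p'}(\Omega)$ such that $\psi\ge0$, $\int_\Omega\fipl\psi=1$, and, for some $L\in\cL$,
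\begin{equation}\label{adj}
\int_\Omega(Lu+\lambda u)\,\psi=0\qquad\mbox{for all }u\in X.
\end{equation}
Thus $\Psi_\lambda$ consists of the nonnegative adjoint eigenfunctions of the relaxed feedback controls.

\begin{teo}\label{teo1}
Let $\lambda\in[\lpl,\lmin]$. Then $\Psi_\lambda$ is nonempty, its elements are positive a.e., and
\begin{equation}\label{dual}
t^*_\lambda(h)=\max_{\psi\in\Psi_\lambda}\Big(-\int_\Omega h\psi\Big).
\end{equation}
Moreover $|t^*_\lambda(h)|\le C\|h\|_{L^p}$, with $C$ independent of $\lambda$ and $h$.
\end{teo}

The next theorem describes the critical level. We put $f^*=t^*\fipl+h$, and fix a maximizer $\psi$ in \eqref{dual} together with an operator $L$ as in \eqref{adj}.

\begin{teo}\label{teo2}
If $\lpl<\lambda<\lmin$, then $S_{t^*}$ is a point or a segment of strictly ordered functions. If $(\lambda,\varphi)$ is either $(\lpl,\fipl)$ or $(\lmin,\fimin)$, the following statements hold.
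\begin{itemize}
\item[1.] One of two cases occurs. Here $u_n\in S_{t_n}$ is any sequence with $t_n\searrow t^*$.

(i) $S_{t^*}$ is empty, $\|u_n\|_{L^\infty}\to\infty$ and $u_n/\|u_n\|_{L^\infty}\to\varphi$ in $C^1(\overline\Omega)$.

(ii) $S_{t^*}=\{u^*+s\varphi\,|\,s\ge0\}$ for some $u^*$, and $u_n\to u^*$ in $C^1(\overline\Omega)$.

\item[2.] Case (ii) occurs if and only if the linear equation $Lv+\lambda v=f^*$ has a solution $v\in X$ such that, for some $s\in\R$,
\begin{equation}\label{gap}
L^\alpha v-Lv\le s\,(L\varphi-L^\alpha\varphi)\quad\mbox{a.e., for all }\alpha\in{\cal A}.
\end{equation}
Then $u^*=v+s^*\varphi$, where $s^*$ is the least such $s$.

\item[3.] If $A^\alpha,b^\alpha$ do not depend on $\alpha$, then (ii) holds for every $h$. If $b^\alpha,c^\alpha$ do not depend on $\alpha$, as for the Pucci operator, then (i) holds for all $h$ in a dense $G_\delta$ subset of $L^p(\Omega)$.
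\end{itemize}
\end{teo}

The first assertion was obtained in \cite{PS} under the smallness condition. At $\lpl$, the alternative in Part 1 is that of \cite[Theorem 1.2]{FQS}.

We turn to the number of solutions. We say that $(F,\lambda)$ has the {\it exact count} if, for every $h\in L^p(\Omega)$,
\begin{itemize}
\item[(a)] $S_t$ has exactly one element for all $t>t^*$, in case $\lambda\in\{\lpl,\lmin\}$;
\item[(b)] $S_t$ has exactly two elements for all $t>t^*$, in case $\lpl<\lambda<\lmin$;
\item[(c)] $S_t$ has exactly one element for all $t\in\R$, in case $\lambda\notin[\lpl,\lmin]$.
\end{itemize}
Set $G[u]=-F[-u]=\inf_\alpha L^\alpha u$. Let $\Sigma(F)$ be the set of $\lambda\in\R$ for which some sign-changing $w\in C(\overline\Omega)$ satisfies
\begin{equation}\label{nodal}
G[w]+\lambda w\le0\le F[w]+\lambda w\quad\mbox{in }\Omega,\qquad w=0\quad\mbox{on }\partial\Omega.
\end{equation}
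For $w\in X$ this says that $w$ is a nodal eigenfunction of an operator in $\cL$. Our main result is that $\Sigma(F)$ is precisely the obstruction to a stable exact count.

\begin{teo}\label{teo3}
The set $\Sigma(F)$ is closed and contained in $(\lpl,\infty)$. For every $\lambda\in\R$ the following are equivalent.
\begin{itemize}
\item[1.] $\lambda\notin\Sigma(F)$.
\item[2.] There is $\eps>0$ such that $(F+c,\lambda)$ has the exact count for all $c\in L^\infty(\Omega)$ with $\|c\|_{L^\infty}\le\eps$.
\end{itemize}
\end{teo}

Consequently, for a given $F$, the best constant in a stable condition of the form $\lambda-\lpl<d$ is $d=\inf\Sigma(F)-\lpl$. The theorem also applies in all the higher gaps of $\Sigma(F)$. If $\lmin\notin\Sigma(F)$, the solutions at $\lambda=\lmin$ form a single continuous curve (Remark \ref{curve}), as they do at $\lpl$.

One may hope that the exact count for $F$ alone is equivalent to $\lambda\notin\Sigma(F)$. This is false, although the equivalence does hold away from the borderline in \eqref{nodal}.

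\begin{teo}\label{teo4}
\begin{itemize}
\item[1.] If some sign-changing $w\in X$ satisfies both inequalities in \eqref{nodal} strictly a.e., then $(F,\lambda)$ does not have the exact count.
\item[2.] For $F[u]=u''+|u'|$ on $(0,\pi)$ there is $\lambda\in\Sigma(F)$ such that $(F,\lambda)$ has the exact count.
\end{itemize}
\end{teo}

Section \ref{sect6} ends with two examples. The first recovers the sharp semilinear conditions of Ambrosetti-Prodi type \cite{AP}. The second shows that, for Pucci operators with large ellipticity ratio, uniqueness fails at every $\lambda\ge\lmin$. It was asked in \cite{FQS} whether uniqueness holds for $\lambda$ slightly above $\lmin$.

Finally, the threshold exists at resonance without convexity. The principal eigenvalues of Isaacs operators are defined as above; see \cite{A}.

\begin{teo}\label{teo5}
Let $\Omega$ be smooth and $F=\inf_\sigma\sup_\alpha L^{\alpha,\sigma}$, where the $L^{\alpha,\sigma}$ are uniformly elliptic, with coefficients bounded in $C^{0,1}(\overline\Omega)$, uniformly in $\alpha,\sigma$. Assume $\lpl<\lmin$. For each $\lambda\in[\lpl,\lmin]$ and $h\in C(\overline\Omega)$ there is $t^*\in\R$ such that $S_t$ is empty for $t<t^*$ and nonempty for $t>t^*$. If $\lpl<\lambda<\lmin$, then $S_{t^*}$ is nonempty.
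\end{teo}

The case $\lmin<\lpl$ reduces to this one on changing $u$ to $-u$. We do not count solutions of Isaacs equations, nor do we treat the nonhomogeneous convex operators which are also covered by \cite{PS}.

The difficult part of Theorem \ref{teo3} is the necessity of $\lambda\notin\Sigma(F)$: a function satisfying only \eqref{nodal} has to be turned into the difference of two solutions. A finite-dimensional analogue is Rohn's theorem of the alternatives for absolute value equations \cite{R}. For differential operators we face three further obstacles. The function $w$ need not be in $W^{2,p}$, its zero set may have positive measure, and the Hessian of a solution cannot be prescribed pointwise.

Section \ref{sect2} collects known facts. Theorems \ref{teo1} and \ref{teo5} are proved in Section \ref{sect3}, and Theorem \ref{teo2} in Section \ref{sect4}. Section \ref{sect5} reduces the exact count to an ordering property and proves the sufficiency in Theorem \ref{teo3}. Section \ref{sect6} contains the converse and Theorem \ref{teo4}.

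We write $F_\lambda[u]=F[u]+\lambda u$, and likewise $G_\lambda$. The norms of $L^\infty(\Omega)$ and $L^p(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_p$. By $C_0$ and $C_0^1$ we denote the functions in $C(\overline\Omega)$ and $C^1(\overline\Omega)$ which vanish on $\partial\Omega$. We write $u\ll v$ if $v-u\ge\kappa\,{\rm dist}(\cdot,\partial\Omega)$ for some $\kappa>0$; this is an open condition in $C^1_0$.

\section{Preliminaries}\label{sect2}

Replacing $(F,\lambda)$ by $(F-k,\lambda+k)$ with $k$ large, we assume from now on that $c^\alpha\le0$ and $\lambda>0$. We constantly use
\begin{equation}\label{diff}
G[u-v]\le F[u]-F[v]\le F[u-v].
\end{equation}
The same inequalities hold with $G$, or any $L\in\cL$, in the middle. A supersolution of \eqref{P} is a function $u\in X$ with $F_\lambda[u]\le f$. Subsolutions satisfy the opposite inequality.

\begin{teo}[\cite{CCKS}, \cite{CKLS}, \cite{Sw}, \cite{W}]\label{basic}
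There are $C_1>0$ and $\beta\in(0,1)$ such that the following hold for all $g\in L^p(\Omega)$.

{\bf I.} If $D\subset\Omega$ is open, $w\in C(\overline D)$ and $F[w]\ge g$ in $D$, then
$\sup_Dw\le\sup_{\partial D}w^++C_1\|g^-\|_{L^p(D)}$.

{\bf II.} If $w\in C_0$ and $G[w]\le g\le F[w]$, then $\|w\|\le\|w\|_{C^\beta(\overline\Omega)}\le C_1\|g\|_p$. These differential inequalities are preserved under uniform limits of $w$ and $L^p$ limits of $g$.

{\bf III.} The equation $F[u]=g$ has a unique solution $u=Rg\in C_0$, and $\|Rg\|_{W^{2,p}}\le C\|g\|_p$.

{\bf IV.} Let $H$ be a pointwise convex combination of $F$, $G$ and some $L^\alpha$, with weights in $C(\overline\Omega)$. Then $H[u]=g$ has a solution in $C_0$. This solution is of class $W^{2,p}$ near each point of $\overline\Omega$ around which $H$ is convex or concave.
\end{teo}

It follows from \eqref{diff} that $R$ reverses order and that
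\begin{equation}\label{lip}
\|Rg-Rg'\|_{C^\beta}\le C_1\|g-g'\|_p .
\end{equation}
Also, $R:L^p(\Omega)\to C_0^1$ is continuous and compact. The solutions of \eqref{P} are the fixed points of the order-preserving map $u\mapsto R(f-\lambda u)$. Hence monotone iteration gives a solution between any subsolution and any supersolution above it. Moreover, a bounded sequence of solutions with convergent data has a subsequence which converges in $C^1_0$ to a solution.

\begin{teo}[\cite{BD}]\label{hopf}
If $w\in C_0$, $w\ge0$ and $G_\lambda[w]\le0$, then $w\equiv0$ or $w\gg0$.
\end{teo}

\begin{teo}[\cite{QS}, \cite{A}, \cite{FQS}]\label{eig}
{\bf I.} We have $\pm\varphi_1^\pm\gg0$. For $\lambda\le\lmin$, the equation $F_\lambda[u]=0$ has nonzero solutions in $C_0$ only if $\lambda=\lambda_1^\pm$, and these are the positive multiples of $\varphi_1^\pm$.

{\bf II.} If $\lambda<\lmin$ and $f\ge0$, then \eqref{P} has a nonpositive solution. There is $\eps_0>0$ such that \eqref{P} is solvable for all $f$ when $\lambda\in(\lmin,\lmin+\eps_0)$.

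{\bf III.} If $\lambda\le\lpl$, $w\in C_0$ is positive somewhere and $F_\lambda[w]\ge0$, then $\lambda=\lpl$ and $w$ is a multiple of $\fipl$.
\end{teo}

Dividing by $\|u_n\|$ and using Part I, we obtain the following standard fact.

\begin{lema}\label{blow}
Suppose $\lambda_n\to\lambda\in[\lpl,\lmin]$, $u_n\in X$, $F_{\lambda_n}[u_n]$ is bounded in $L^p(\Omega)$ and $\|u_n\|\to\infty$. Then $\lambda=\lambda_1^\pm$ and $u_n/\|u_n\|\to\varphi_1^\pm$ in $C_0^1$.
\end{lema}

We use the sliding method in the form below. By \eqref{diff}, it applies to a supersolution minus a subsolution.

\begin{lema}\label{slide}
Let $s\mapsto w_s$ be a continuous map from an interval into $C^1_0$, with $G_\lambda[w_s]\le0$ for all $s$. If some $w_s$ is nonnegative and some $w_s$ is negative at a point, then $w_s\equiv0$ for some $s$.
\end{lema}
\pf Otherwise the closed set $\{s\,|\,w_s\ge0\}$ equals the open set $\{s\,|\,w_s\gg0\}$, by Theorem \ref{hopf}. This contradicts connectedness.\fin

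\begin{remark}\label{isaacs}\rm
For the operator of Theorem \ref{teo5} we take continuous right-hand sides and put $X=C^1_0$, $G=\inf_{\alpha,\sigma}L^{\alpha,\sigma}$ and $F^\sharp=\sup_{\alpha,\sigma}L^{\alpha,\sigma}$. Then \eqref{diff} holds in the viscosity sense with $F^\sharp$ as its last member \cite[Lemma 3.2]{A}. The operator $R$ is well defined, reverses order, and satisfies $\|Rg\|_{C^{1,\beta}(\overline\Omega)}\le C\|g\|_p$ (\cite{A}, \cite{W}). Theorem \ref{hopf} and Parts I, II of Theorem \ref{eig} remain true \cite[Theorems 2.2--2.4, 3.3 and Appendix]{A}. So monotone iteration, compactness, and Lemmas \ref{blow} and \ref{slide} are still available. For HJB operators we set $F^\sharp=F$.
\end{remark}

\section{The critical value. Proof of Theorems \ref{teo1} and \ref{teo5}}\label{sect3}

In this section $\lambda\in[\lpl,\lmin]$. Until the end of the proof of Theorem \ref{teo5}, $F$ may be either an HJB operator or an Isaacs operator as in Remark \ref{isaacs}.

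\begin{lema}\label{nosuper}
If $\tau>0$, no $z\in X$ satisfies $F_\lambda[z]\le-\tau\fipl$.
\end{lema}
\pf Let $e_s=s\fipl$ for $s\ge0$ and $e_s=|s|\fimin$ for $s\le0$. Then $F_\lambda[e_s]\ge0$, so $G_\lambda[z-e_s]\le-\tau\fipl$. In particular $z-e_s$ never vanishes identically. It is positive for $s$ near $-\infty$ and negative for $s$ near $+\infty$, which contradicts Lemma \ref{slide}.\fin

The use of large solutions as subsolutions in the next proof comes from \cite[Section 2]{FQS2}.

\begin{prop}\label{super}
If \eqref{P} has a supersolution $\overline u$, then it has a solution. If $\lambda<\lmin$, there is a solution below $\overline u$.
\end{prop}
\pf Let $\lambda<\lmin$, and let $z\le0$ solve $F_\lambda[z]=|f|+\fipl$. Theorem \ref{hopf} gives $z\ll0$. For large $s$, the function $sz$ is therefore a strict subsolution with $sz\ll\overline u$.

Let $\lambda=\lmin$. Take $\lambda_n\searrow\lmin$ and solutions $u_n$ of $F_{\lambda_n}[u_n]=f$. If a subsequence is bounded, we pass to the limit. Otherwise Lemma \ref{blow} gives $u_n\le\min\{\overline u,0\}$ for large $n$. Then
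$F_\lambda[u_n]=f-(\lambda_n-\lambda)u_n\ge f$, so $u_n$ is a subsolution below $\overline u$.\fin

\pfof{Theorem \ref{teo5}} Let $T(h)$ be the infimum of the $t$ for which \eqref{P}, with $f=t\fipl+h$, has a supersolution. By Proposition \ref{super}, $S_t$ is nonempty for $t>T(h)$. It is clearly empty for $t<T(h)$.

The function $v=Rh$ satisfies $F_\lambda[v]=h+\lambda v\le h+C\|h\|_p\fipl$, so $T(h)\le C\|h\|_p$. Next, let $v\in X$ solve $F^\sharp[v]=-h$. For $u\in S_t$ we have
$$F_\lambda[u+v]\le t\fipl+\lambda v\le(t+C\|h\|_p)\fipl,$$
and Lemma \ref{nosuper} gives $t\ge-C\|h\|_p$. Thus
\begin{equation}\label{bound}
|T(h)|\le C\|h\|_p,
\end{equation}
uniformly in $\lambda\in[\lpl,\lmin]$, and $t^*=T(h)$. If $\lpl<\lambda<\lmin$, solutions $u_n\in S_{t_n}$ with $t_n\searrow t^*$ are bounded by Lemma \ref{blow}. A subsequence converges to an element of $S_{t^*}$.\fin

From here on $F$ is of the form \eqref{HJB}. Sums and positive multiples of supersolutions are supersolutions for the corresponding data. So $T$ is sublinear on $L^p(\Omega)$, and it is Lipschitz by \eqref{bound}.

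\begin{lema}\label{psi}
Let $\psi\in L^{p'}(\Omega)$, $\psi\ge0$ and $\int_\Omega\fipl\psi=1$. Then $\psi\in\Psi_\lambda$ if and only if
\begin{equation}\label{pos}
\int_\Omega F_\lambda[u]\,\psi\ge0\qquad\mbox{for all }u\in X.
\end{equation}
In that case $\psi>0$ a.e.
\end{lema}
\pf Since $L\le F$, \eqref{adj} implies \eqref{pos}. Assume \eqref{pos}. If $|E|>0$, then $u=R{\bf 1}_E\ll0$, so $\int_E\psi\ge-\lambda\int_\Omega u\psi>0$. Hence $\psi>0$ a.e.

Let $\mathbb J$ be the space of triples $(M,q,z)$ in which $(D^2u,Du,u)$ takes its values. The functional $Q(\xi)=\int_\Omega F(\xi(x),x)\psi\,dx$ is sublinear and continuous on $L^p(\Omega;\mathbb J)$. By \eqref{pos}, it dominates the linear functional
$$(D^2u,Du,u)\mapsto-\lambda\int_\Omega u\psi,\qquad u\in X.$$
By the Hahn-Banach theorem the latter extends to a functional $\xi\mapsto\int_\Omega\zeta\cdot\xi$ which is dominated by $Q$, with $\zeta\in L^{p'}(\Omega;\mathbb J)$. Test with $\xi=\xi_0{\bf 1}_E$, for $\xi_0$ in a countable dense subset of $\mathbb J$. We find that, for a.e.\ $x$,
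$$\zeta(x)\cdot\xi_0\le\psi(x)F(\xi_0,x)\qquad\mbox{for all }\xi_0\in\mathbb J.$$
So $\zeta/\psi$ is the coefficient vector of an operator $L\in\cL$, and \eqref{adj} holds for this $L$.\fin

\pfof{Theorem \ref{teo1}} If $\psi\in\Psi_\lambda$ and $S_t\ne\emptyset$, then \eqref{pos} gives $t\ge-\int_\Omega h\psi$. Hence $T(h)\ge-\int_\Omega h\psi$.

Conversely, the Hahn-Banach theorem provides a linear functional $\ell\le T$ with $\ell(h)=T(h)$. By \eqref{bound}, $\ell(g)=-\int_\Omega g\psi$ for some $\psi\in L^{p'}(\Omega)$. For $g\ge0$ we have $T(g)\le0$, so $\psi\ge0$. From $T(\pm\fipl)=\mp1$ we get $\int_\Omega\fipl\psi=1$. Finally, $T(F_\lambda[u])\le0$ for all $u\in X$, which gives \eqref{pos}. Lemma \ref{psi} and \eqref{bound} complete the proof.\fin

\section{The critical level. Proof of Theorem \ref{teo2}}\label{sect4}

We still assume $\lambda\in[\lpl,\lmin]$. We begin with two lemmas on the order of solutions.

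\begin{lema}\label{min}
Let $u_1\ne u_2$ solve \eqref{P}, and put $m=\min\{u_1,u_2\}$. Then $z=R(f-\lambda m)$ is a supersolution and $z\le m$. If $z$ is a solution, then $u_1\ll u_2$ or $u_2\ll u_1$.
\end{lema}
\pf We have $F[z]\ge f-\lambda u_i=F[u_i]$ for $i=1,2$. So $z\le m$, and $F_\lambda[z]=f+\lambda(z-m)\le f$. If $z$ is a solution, then $z=m$. By Theorem \ref{hopf}, for each $i$ either $m\equiv u_i$ or $m\ll u_i$. Exactly one index is of each kind.\fin

\begin{lema}\label{sand}
If $t>t^*$ and $u\in S_t$, there are no supersolutions $z_0,z_1$ with $z_0\ll u\ll z_1$.
\end{lema}
\pf Suppose they exist, and take $\overline u\in S_{t'}$ with $t^*<t'<t$. By convexity, the functions
$$v_s=(1-\eps)\big((1-s)z_0+sz_1\big)+\eps\overline u,\qquad 0\le s\le1,$$
are strict supersolutions, so $v_s\not\equiv u$. For small $\eps>0$ we still have $v_0\ll u\ll v_1$. This contradicts Lemma \ref{slide}, applied to $v_s-u$.\fin

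At resonance, with $(\lambda,\varphi)=(\lambda_1^\pm,\varphi_1^\pm)$, inequality \eqref{diff} shows that
\begin{equation}\label{mono}
s\mapsto F_\lambda[v+s\varphi]\quad\mbox{is nonincreasing on $\R$, for every }v\in X.
\end{equation}
In particular $u+\varphi$ is a supersolution whenever $u$ is a solution. Lemma \ref{sand} then yields
\begin{equation}\label{star}
\inf_\Omega\frac{u-z}{\varphi}\le0\qquad\mbox{if $t>t^*$, $u\in S_t$ and $F_\lambda[z]\le t\fipl+h$, $z\in X$.}
\end{equation}

\begin{prop}\label{line}
Every supersolution $u$ for $f=f^*$ is a solution and satisfies $Lu=F[u]$. The set $S_{t^*}$ is closed, convex and contained in a line, and its elements are strictly ordered.
\end{prop}
\pf We have $(L+\lambda)u\le F_\lambda[u]\le f^*$. The first and last terms have zero integral against $\psi$, by \eqref{adj} and \eqref{dual}. As $\psi>0$ a.e., all three terms coincide.

Hence $S_{t^*}$ is the set of supersolutions, which is closed and convex. By Lemma \ref{min} its elements are strictly ordered. If $S_{t^*}$ is nonempty, convexity shows that
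$\{s(u_1-u_2)\,|\,s\ge0,\ u_1,u_2\in S_{t^*}\}$ is a vector space. Its nonzero elements vanish nowhere in $\Omega$, so its dimension is at most one.\fin

\pfof{Theorem \ref{teo2}} For $\lpl<\lambda<\lmin$, we saw in Section \ref{sect3} that $S_{t^*}$ is nonempty. It is bounded by Lemma \ref{blow}, so Proposition \ref{line} gives the first assertion. Now let $(\lambda,\varphi)=(\lambda_1^\pm,\varphi_1^\pm)$.

{\it Part 1.} If $S_{t^*}$ is empty, no subsequence of $u_n$ is bounded, and Lemma \ref{blow} gives (i).

Suppose $u\in S_{t^*}$. By \eqref{mono} and Proposition \ref{line}, $S_{t^*}$ contains $u+s\varphi$ for all $s\ge0$, and it is a closed interval of the line $u+\R\varphi$. By Lemma \ref{blow} it is not the whole line. So $S_{t^*}=\{u^*+s\varphi\,|\,s\ge0\}$. We apply \eqref{star} with $z=u^*$. Together with Lemma \ref{blow}, it shows that $u_n$ is bounded. It also excludes every $C^1$ limit point $u^*+s\varphi$ with $s>0$. Hence $u_n\to u^*$.

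{\it Part 2.} We have $(L+\lambda)\varphi\le F_\lambda[\varphi]=0$, and integration against $\psi$ gives $(L+\lambda)\varphi=0$. If $w\in X$ and $(L+\lambda)w=0$, then Lemma \ref{slide} applied to $w+s\varphi$ shows that $w\in\R\varphi$. So, by Proposition \ref{line}, $S_{t^*}$ is empty unless $Lv+\lambda v=f^*$ has a solution $v\in X$, and in that case $S_{t^*}\subset v+\R\varphi$. Finally, $v+s\varphi\in S_{t^*}$ if and only if $F[v+s\varphi]\le L(v+s\varphi)$, which is \eqref{gap}.

{\it Part 3.} Suppose $A^\alpha,b^\alpha$ do not depend on $\alpha$. Then $L$ has continuous leading coefficients, so $L+\lambda:X\to L^p(\Omega)$ is Fredholm of index zero. Its kernel is $\R\varphi$, so its range is the annihilator of $\psi$, and $v$ exists. The operator $L^\alpha-L$ is multiplication by a function, and $(L^\alpha-L)\varphi\le0$. Thus \eqref{gap} holds as soon as $v+s\varphi$ has the sign of $\varphi$.

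Now suppose $F[u]=F^0(D^2u,x)+b\cdot Du+cu$. Let $E_n$ be the set of $h$ for which $S_{t^*}$ contains some $u$ with $\|u\|\le n$. It is closed, since $T$ is continuous. By Baire's theorem it suffices to show that $E_n$ has empty interior.

Assume that $E_n$ contains a ball $B$ centered at $h_0$. Since $E_n$ is invariant under adding multiples of $\fipl$, we may suppose $T(h_0)=0$. Let $F_\lambda[u_0]=h_0$. By \eqref{mono}, \eqref{diff} and dominated convergence, the limit
$$f_v=\lim_{s\to\infty}F_\lambda[v+s\varphi]$$
exists in $L^p(\Omega)$ for all $v\in X$. It is Lipschitz in $v$, and $T(f_v)\le0$. Also $f_{u_0}=h_0$ by Part 1. So $f_v\in B$ for all $v$ in a ball $V\subset X$ centered at $u_0$. For such $v$ there is $u\in X$ with $\|u\|\le n$ and
$$F_\lambda[u]\le f_v\le F_\lambda[v+s\varphi]\qquad\mbox{for all }s\in\R.$$
By Lemma \ref{slide}, $u=v+s\varphi$ for some $s$, and necessarily $s\le s_0:=n+\sup_V\|v\|$. Therefore $F_\lambda[v+s\varphi]=f_v$ for all $s\ge s_0$ and $v\in V$. Comparing $s_0$ and $s_0+1$, we get
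\begin{equation}\label{flat}
F^0(D^2v+(s_0+1)D^2\varphi,x)-F^0(D^2v+s_0D^2\varphi,x)=-b\cdot D\varphi-(c+\lambda)\varphi
\end{equation}
a.e. Given a symmetric matrix $M$ and $x_0\in\Omega$, we cut off the polynomial $\frac12M(x-x_0)\cdot(x-x_0)$ at a small scale. This produces $v\in V$ with $D^2v=D^2u_0+M$ near $x_0$. Using countably many $M$ and $x_0$, and the continuity of $F^0$, we see that for a.e.\ $x$ equality \eqref{flat} holds with $D^2v(x)$ replaced by an arbitrary symmetric matrix. The choice $-(s_0+1)D^2\varphi(x)$ gives $F_\lambda[-\varphi]=0$. This contradicts Theorem \ref{eig} I.\fin

\section{Crossing solutions and the exact count}\label{sect5}

We say that two functions {\it cross} if their difference changes sign.

\begin{prop}\label{count}
The pair $(F,\lambda)$ has the exact count if and only if, for every $f\in L^p(\Omega)$, no two solutions of \eqref{P} cross.
\end{prop}
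\pf Suppose two solutions cross. If $\lambda\notin[\lpl,\lmin]$, then (c) fails. Otherwise $t>t^*$, by Proposition \ref{line}. At an endpoint (a) fails. In the open interval, Lemma \ref{min} and Proposition \ref{super} give a third solution below both, so (b) fails.

Conversely, suppose no solutions cross. By Theorem \ref{hopf}, any two distinct solutions are then related by $\ll$. Statement (a) follows from \eqref{star}.

In case (b), Lemma \ref{sand} shows that there are at most two solutions. That there are at least two is known \cite{S1}, and we recall the argument. The degree of $u\mapsto u-R(f-\lambda u)$ on a large ball $B\subset C^1_0$ is zero, because solutions are bounded for bounded $t$ and do not exist for $t<t^*$. Take $\overline u\in S_{t'}$ with $t^*<t'<t$, and a strict subsolution $\underline u\ll\overline u$ as in Proposition \ref{super}. For large $B$, the map $u\mapsto R(f-\lambda u)$ sends the closure of the open convex set $U=\{u\in B\,|\,\underline u\ll u\ll\overline u\}$ into $U$. So the degree on $U$ is one, and there are solutions both inside and outside $U$.

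In case (c) we may assume $\lambda>\lmin$. Two solutions $u_1\ll u_2$ would give a negative function with $F_\lambda[u_1-u_2]\ge0$, contrary to the definition of $\lmin$. So $F_\lambda$ is injective on $X$. Hence $g\mapsto F_\lambda[Rg]=g+\lambda Rg$ is an injective compact perturbation of the identity of $L^p(\Omega)$. Its range is open, by Schauder's theorem on invariance of domain. The range is also closed. Indeed, if $F_\lambda[u_n]$ converges, then $u_n$ is bounded, since otherwise $u_n/\|u_n\|$ would accumulate at a nonzero solution of $F_\lambda[u]=0$. Thus $F_\lambda$ is onto.\fin

\begin{remark}\label{curve}\rm
At resonance, \eqref{star} and Lemma \ref{blow} show that solutions are bounded locally uniformly in $t>t^*$. In case (a), the unique solution therefore depends continuously on $t>t^*$ in $C^1_0$. Its behaviour as $t\searrow t^*$ is given by Theorem \ref{teo2}.
\end{remark}

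\begin{lema}\label{closed}
Suppose $w_n\in C_0$ change sign and $G[w_n]\le-c_nw_n\le F[w_n]$, where $c_n\to\lambda$ in $L^\infty(\Omega)$. Then $\lambda\in\Sigma(F)$.
\end{lema}
\pf Normalize $\|w_n\|=1$. By Theorem \ref{basic} II, a subsequence converges uniformly to a solution $w\not\equiv0$ of \eqref{nodal}. Theorem \ref{basic} I, applied to $\pm w_n$ on $D_n^\pm=\{\pm w_n>0\}$, gives
$$0<\sup_\Omega(\pm w_n)\le C_1\|c_n\|\,|D_n^\pm|^{1/p}\sup_\Omega(\pm w_n).$$
So both measures $|D_n^\pm|$ are bounded away from zero. If $w$ did not change sign, it would have no zeros in $\Omega$, by Theorem \ref{hopf}. One of the two measures would then tend to zero.\fin

\pfof{Theorem \ref{teo3}, first part} The set $\Sigma(F)$ is closed by Lemma \ref{closed}, and it lies in $(\lpl,\infty)$ by Theorem \ref{eig} III. Since $|\lambda_1^\pm(F+c)-\lambda_1^\pm(F)|\le\|c\|$, the operator $F+c$ satisfies our standing assumptions for small $c$.

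If statement 2 fails, Proposition \ref{count} gives crossing solutions for operators $F+\lambda+\tilde c_n$ with $\|\tilde c_n\|\to0$. By \eqref{diff}, their differences satisfy the hypotheses of Lemma \ref{closed} with $c_n=\lambda+\tilde c_n$. So $\lambda\in\Sigma(F)$. Thus 1 implies 2.\fin

\section{Optimality. Proof of Theorems \ref{teo3} and \ref{teo4}}\label{sect6}

Let $\cL_c$ be the set of operators in $\cL$ whose leading coefficients are in $C(\overline\Omega)$. Each $L\in\cL_c$ is an isomorphism from $X$ onto $L^p(\Omega)$ \cite[Theorem 9.15]{GT}, and
\begin{equation}\label{lin}
\|L^{-1}g\|_{C^\beta}\le C_1\|g\|_p
\end{equation}
by Theorem \ref{basic} II. The first lemma approximates viscosity solutions of \eqref{nodal} by strong solutions of linear equations. It is close in spirit to Jensen's theorem that viscosity solutions of linear equations are good solutions \cite{J}.

\begin{lema}\label{approx}
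Let $g\in L^p(\Omega)$, $w\in C_0$ and $G[w]\le g\le F[w]$. There are $L_n\in\cL_c$ such that $L_n^{-1}g\to w$ uniformly.
\end{lema}
\pf Enumerate the operators $L^\alpha$ as $L^1,L^2,\dots$, and fix $\eps>0$.

{\it Step 1. There is $z\in X$ with $G[z]\le g\le F[z]$ and $\|z-w\|\le2\eps$.}
Take a Lipschitz function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,\eps]$ and to $1$ on $[2\eps,\infty)$. For $y\in C_0$ let
$$H_y=L^1+\chi(w-y)\,(F-L^1)+\chi(y-w)\,(G-L^1).$$
This is a convex combination of $L^1$, $F$ and $G$. It is convex near each point where $y-w<\eps$, and concave near each point where $w-y<\eps$. These two sets cover $\overline\Omega$. By Theorem \ref{basic} IV, the equation $H_y[z]=g$ has a solution $z_y\in X$.

Inequalities \eqref{diff} hold with $H_y$ in the middle. By Theorem \ref{basic} II, $z_y$ is therefore unique, $\|z_y\|_{C^\beta}\le C_1\|g\|_p$, and
$$\|z_y-z_{y'}\|\le C_1\|H_{y'}[z_y]-H_y[z_y]\|_p\le C_\eps\|y-y'\|\,\|z_y\|_{W^{2,p}}.$$
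So $y\mapsto z_y$ is continuous on $C_0$ and has precompact range. By Schauder's theorem it has a fixed point $z$, and $G[z]\le g\le F[z]$.

On the open set $D=\{w-z>2\eps\}$ we have $F[z]=g$, hence $F[w-z]\ge0$. Since $w-z=2\eps$ on $\partial D$, Theorem \ref{basic} I shows that $D$ is empty. On $\{z-w>2\eps\}$ we have $G[z]=g$, hence $F[z-w]\ge0$. This set is empty as well.

{\it Step 2.} Let $g_m$ be the truncation of $g$ to the interval with endpoints $\min_{j\le m}L^jz$ and $\max_{j\le m}L^jz$. By dominated convergence, $g_m\to g$ in $L^p(\Omega)$. We can write $g_m=\sum_{j\le m}\theta_jL^jz$, where $(\theta_j)$ is measurable with values in the standard simplex. Extend $(\theta_j)$ by a vertex outside $\Omega$ and mollify it, obtaining $(\tilde\theta_j)$. Then $L=\sum_j\tilde\theta_jL^j\in\cL_c$, and $\|Lz-g\|_p$ can be made as small as we wish. By \eqref{lin} we may arrange $\|L^{-1}g-z\|\le\eps$, and so $\|L^{-1}g-w\|\le3\eps$.\fin

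The second lemma says that increments of $F$ approximately realize all the values allowed by \eqref{diff}. As in theorems of Lusin type \cite{Al}, we prescribe derivatives outside a small set. We need no bound for them on that set.

\begin{lema}\label{real}
Let $\cK$ be a compact metric space. Let $y:\cK\to X$ and $g:\cK\to L^p(\Omega)$ be continuous maps with $G[y]\le g\le F[y]$ at every point of $\cK$. For each $\eta>0$ there is a continuous map $u:\cK\to X$ such that
$$\|F[u+y]-F[u]-g\|_p\le\eta\qquad\mbox{on }\cK.$$
\end{lema}
\pf For $\eps>0$ put
$$\omega=F[y]-G[y],\qquad\theta=\frac{F[y]-g}{\omega+\eps}\in[0,1].$$
Then $|F[y]-\theta\omega-g|\le\eps$, and $\omega,\theta$ are continuous from $\cK$ to $L^p(\Omega)$.

Consider the cubes $Q\subset\Omega$ of a grid of mesh $1/n$. Let $Q'$ be the concentric open cube of side $(1-1/n)/n$, and let $\Omega_n$ be the union of the $Q'$. Choose $\chi_Q\in C_c^\infty(Q)$ with $0\le\chi_Q\le1$ and $\chi_Q=1$ on $Q'$. Denote by $\theta_Q$ the mean of $\theta$ on $Q$, and set
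$$P_n\theta=\sum_Q\theta_Q\chi_Q,\qquad u=-(P_n\theta)\,y .$$
The map $u:\cK\to X$ is continuous. On $Q'$ we have $u=-\theta_Qy$, so by homogeneity
$$F[u+y]-F[u]=(1-\theta_Q)F[y]+\theta_QG[y]=F[y]-\theta_Q\,\omega .$$
Elsewhere, both $F[u+y]-F[u]$ and $g$ lie between $G[y]$ and $F[y]$. Therefore
$$|F[u+y]-F[u]-g|\le\eps+\omega\big(|P_n\theta-\theta|+{\bf 1}_{\Omega\setminus\Omega_n}\big).$$
The $P_n$ are contractions of $L^1(\Omega)$ which converge strongly to the identity, and $|\Omega\setminus\Omega_n|\to0$. So the last factor, which is at most $2$, tends to zero in $L^1(\Omega)$ uniformly on $\cK$. Since $\omega$ ranges over a compact subset of $L^p(\Omega)$, the product tends to zero in $L^p(\Omega)$ uniformly on $\cK$. We take $\eps$ small and then $n$ large.\fin

We shall apply Schauder's theorem on the compact convex subsets of $C_0$
$$\cK_r=\{e\in C_0\,|\,\|e\|_{C^\beta}\le r\}.$$

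\pfof{Theorem \ref{teo3}, conclusion} Let $w$ be a sign-changing solution of \eqref{nodal}, and let $\eps>0$. We construct $c$ with $\|c\|\le\eps$, and $u,z\in X$ with $z$ changing sign, such that
\begin{equation}\label{goal}
F[u+z]-F[u]=-(\lambda+c)z .
\end{equation}
Then $u$ and $u+z$ are crossing solutions for the operator $F+c+\lambda$, with the same right-hand side. By Proposition \ref{count}, this shows that 2 implies 1.

{\it Step 1. A limit operator.} Take $L_n$ from Lemma \ref{approx} with $g=-\lambda w$, and put $K_n=-L_n^{-1}$. Then $K_n(\lambda w)\to w$ uniformly. By \eqref{lin} and a diagonal argument, we may assume that $K_ng\to Kg$ uniformly for every $g\in L^p(\Omega)$. The limit $K:L^p(\Omega)\to C_0$ is linear and compact.

Let $Z=\{w=0\}$. The operator $v\mapsto K({\bf 1}_Zv)$ on $C_0$ is compact, so its spectrum is countable. We can thus choose $\lambda'$ with $|\lambda'-\lambda|\le\eps$ such that $v=\lambda'K({\bf 1}_Zv)$ implies $v=0$.

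{\it Step 2. Uniform invertibility.} For $\rho>0$ put
$$m_\rho=\lambda'\ \mbox{ on }Z,\qquad m_\rho=\lambda\ \mbox{ on }\{0<|w|<\rho\},\qquad m_\rho=0\ \mbox{ on }\{|w|\ge\rho\}.$$
Note that $m_\rho\to\lambda'{\bf 1}_Z$ in $L^p(\Omega)$ as $\rho\to0$. We claim that there are $\rho,n_0,C_2$ such that
\begin{equation}\label{inv}
\|v\|\le C_2\|v-K_n(m_\rho v)\|\qquad\mbox{for all }v\in C_0,\ n\ge n_0 .
\end{equation}
If not, there are $\rho_j\to0$, $n_j\to\infty$ and $\|v_j\|=1$ with $v_j-K_{n_j}(m_{\rho_j}v_j)\to0$. By \eqref{lin}, a subsequence of $v_j$ converges uniformly to some $v\neq0$, and $v=\lambda'K({\bf 1}_Zv)$. This contradicts the choice of $\lambda'$.

Fix such a $\rho$ and write $m=m_\rho$. By \eqref{inv} and the Fredholm alternative, $v\mapsto v-K_n(mv)$ is invertible on $C_0$ for $n\ge n_0$.

{\it Step 3. A fixed point.} Choose $r>0$ so small that
$$\lambda r\le\eps(\rho-r),\qquad r<\min\{\sup w,\ \sup(-w)\}.$$
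Put $r'=r/(2C_2)$, and fix $n\ge n_0$ with $\|K_n(\lambda w)-w\|\le r'$. For $e\in\cK_{r'}$, let $v=v(e)$ be the solution of
$$v-K_n(mv)=K_n(\lambda w)-w+e .$$
By \eqref{inv}, $\|v\|\le r$. Set $g=-\lambda w-mv$ and $y=L_n^{-1}g$, so that
$$w+v=y+e .$$
The maps $g:\cK_{r'}\to L^p(\Omega)$ and $y:\cK_{r'}\to X$ are continuous, and $G[y]\le L_ny=g\le F[y]$. Let $u=u(e)$ be given by Lemma \ref{real} with $\eta=r'/C_1$, and define
$$\Theta(e)=R(F[u]+g)-(u+y).$$
Since $u+y=R(F[u+y])$, estimate \eqref{lip} shows that $\Theta$ maps $\cK_{r'}$ continuously into itself. Let $e$ be a fixed point, and put $z=y+e=w+v$. Then $u+z=R(F[u]+g)$, so $z\in X$ and
$$F[u+z]-F[u]=-\lambda w-mv .$$

The right-hand side equals $-\lambda'z$ on $Z$, and $-\lambda z$ on $\{0<|w|<\rho\}$. On $\{|w|\ge\rho\}$ it equals $-\lambda z+\lambda v$, and there
$$|\lambda v|\le\lambda r\le\eps(\rho-r)\le\eps|z| .$$
So \eqref{goal} holds with $\|c\|\le\eps$. Finally, $z$ changes sign because $\|z-w\|\le r$.\fin

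\pfof{Theorem \ref{teo4}} 1. Let $\mu=\min\{F_\lambda[w],-G_\lambda[w]\}$, which is positive a.e. For $e\in\cK_r$, let $g(e)$ be the truncation of $-\lambda(w+e)$ to the interval $[G[w],F[w]]$. If $r$ is small, then
$$\|g(e)+\lambda(w+e)\|_p\le\lambda r\,|\{\mu<\lambda r\}|^{1/p}\le\frac r{2C_1},$$
and $w+e$ changes sign. Let $u=u(e)$ be given by Lemma \ref{real} with $y\equiv w$ and $\eta=r/(2C_1)$. By \eqref{lip}, the continuous map
$$e\mapsto R\big(F[u]-\lambda(w+e)\big)-(u+w)$$
sends $\cK_r$ into itself. At a fixed point we have $F_\lambda[u+w+e]=F_\lambda[u]$, and these two solutions cross. Proposition \ref{count} applies.

2. Here $\lpl<\lmin$, since $F[-\fipl]\ne-F[\fipl]$. Let $\lambda$ be the eigenvalue $\lpl$ of $F$ on $(0,\pi/2)$. The odd extension of its eigenfunction about $\pi/2$ belongs to $X$ and satisfies
\begin{equation}\label{ode}
w''+\lambda w=-|w'|\,{\rm sign}\,w .
\end{equation}
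Hence $\lambda\in\Sigma(F)$.

Suppose two solutions $u_1,u_2$ of \eqref{P} cross, and put $w=u_1-u_2$. On each nodal interval of $w$ we have $F_\lambda[|w|]\ge0$. The eigenvalue $\lpl$ of an interval is a strictly decreasing function of its length. By Theorem \ref{eig} III, each nodal interval therefore has length at least $\pi/2$. So the nodal intervals are the two halves of $(0,\pi)$, and $|w|$ is an eigenfunction on each of them. Thus \eqref{ode} holds and $w'(\pi/2)\ne0$, so that $w''+\lambda w$ has a jump at $\pi/2$. But $w''+\lambda w=|u_2'|-|u_1'|$ is continuous. Hence no solutions cross, and Proposition \ref{count} gives the exact count.\fin

We finish with the two examples. Let $\nu_1<\nu_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta$ in $\Omega$.

\medskip\noindent{\bf Example 1.} Let $F[u]=\Delta u+bu^+$ with $b>0$. Then \eqref{nodal} means that $\Delta w+(\lambda+c)w=0$ for some function $c$ with $0\le c\le b$. By the min-max principle,
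$$\Sigma(F)=\bigcup_{j\ge2}[\nu_j-b,\nu_j].$$
Theorem \ref{teo3} gives the classical condition that $[\lambda,\lambda+b]$ contain no $\nu_j$ with $j\ge2$.

\medskip\noindent{\bf Example 2.} Let $F={\cal M}^+_{a_0,a_1}$ be the Pucci operator, and let $a_0\nu_j<\lambda<a_1\nu_j$ for some $j\ge2$. If $w$ is a $j$-th eigenfunction of the Laplacian, then $G[w]<(\lambda/\nu_j)\Delta w<F[w]$ wherever $D^2w\ne0$, hence a.e. By Theorem \ref{teo4}, the exact count fails.

Now suppose $a_1/a_0>\sup_j\nu_{j+1}/\nu_j$; the supremum is finite by Weyl's law. Then the intervals $(a_0\nu_j,a_1\nu_j)$, $j\ge2$, cover $[a_1\nu_1,\infty)$. Testing the definition of $\lmin$ with the negative first eigenfunction of the Laplacian gives $\lmin\ge a_1\nu_1$. So for every $\lambda\ge\lmin$ there is an $f$ for which \eqref{P} has two crossing solutions.

\begin{thebibliography}{99}\small
\bibitem{Al} G. Alberti, A Lusin type theorem for gradients, J. Funct. Anal. 100 (1991).
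\bibitem{AP} A. Ambrosetti, G. Prodi, On the inversion of some differentiable mappings with singularities between Banach spaces, Ann. Mat. Pura Appl. 93 (1972).
\bibitem{A} S. N. Armstrong, Principal eigenvalues and an anti-maximum principle for homogeneous fully nonlinear elliptic equations, J. Differential Equations 246 (2009); arXiv:0806.2473.
\bibitem{A1} S. N. Armstrong, The Dirichlet problem for the Bellman equation at resonance, J. Differential Equations 247 (2009); arXiv:0812.1327.
\bibitem{BD} M. Bardi, F. Da Lio, On the strong maximum principle for fully nonlinear degenerate elliptic equations, Arch. Math. 73 (1999).
\bibitem{CCKS} L. Caffarelli, M. G. Crandall, M. Kocan, A. \'Swiech, On viscosity solutions of fully nonlinear equations with measurable ingredients, Comm. Pure Appl. Math. 49 (1996).
\bibitem{CKLS} M. G. Crandall, M. Kocan, P.-L. Lions, A. \'Swiech, Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations, Electron. J. Differential Equations 1999, No. 24.
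\bibitem{FQS} P. Felmer, A. Quaas, B. Sirakov, Resonance phenomena for second-order stochastic control equations, SIAM J. Math. Anal. 42 (2010); arXiv:1010.5182.
\bibitem{FQS2} P. Felmer, A. Quaas, B. Sirakov, Landesman-Lazer type results for second order Hamilton-Jacobi-Bellman equations, J. Funct. Anal. 258 (2010); arXiv:1010.5453.
\bibitem{FS} W. H. Fleming, H. M. Soner, Controlled Markov Processes and Viscosity Solutions, 2nd ed., Springer, 2006.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem{J} R. Jensen, Uniformly elliptic PDEs with bounded, measurable coefficients, J. Fourier Anal. Appl. 2 (1996).
\bibitem{L} P.-L. Lions, Bifurcation and optimal stochastic control, Nonlinear Anal. 7 (1983).
\bibitem{PS} M. L. Pasinato, B. Sirakov, A priori estimates and exact solvability for non-coercive stochastic control equations, arXiv:2601.13444 (2026).
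\bibitem{QS} A. Quaas, B. Sirakov, Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators, Adv. Math. 218 (2008).
\bibitem{R} J. Rohn, A theorem of the alternatives for the equation $Ax+B|x|=b$, Linear Multilinear Algebra 52 (2004).
\bibitem{S1} B. Sirakov, Nonuniqueness for the Dirichlet problem for fully nonlinear elliptic operators and the Ambrosetti-Prodi phenomenon, in: Analysis and Topology in Nonlinear Differential Equations, Birkh\"auser, 2014.
\bibitem{STZ} B. Sirakov, C. Tomei, A. Zaccur, Results of Ambrosetti-Prodi type for non-selfadjoint elliptic operators, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018); arXiv:1701.05575.
\bibitem{Sw} A. \'Swiech, $W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations, Adv. Differential Equations 2 (1997).
\bibitem{W} N. Winter, $W^{2,p}$ and $W^{1,p}$-estimates at the boundary for solutions of fully nonlinear, uniformly elliptic equations, Z. Anal. Anwend. 28 (2009).
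\end{thebibliography}
\end{document}
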